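# Measuring the Higgs self-coupling at a 100 TeV p-p collider without an absolute Higgs-pair rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for the Higgs self-coupling at a 100 TeV proton-proton collider assume percent-level knowledge of the Higgs-pair cross section and of the detection efficiencies. In this work we show that the pair mass spectrum, taken at fixed value of the event classifier, provides a second measurement that is insensitive to all normalisations. We derive a lower bound on its sensitivity from published quantities, assuming an optimal classifier and two inequalities on the signal spectrum. With 30 ab⁻¹, the best combined projection with systematic uncertainties known to us improves from 2.4–3.9% to 2.1–3.0% at 68% confidence level. A precision of about 4% remains if the total cross section is left free. These figures take the published projection at face value. A more cautious estimate gives 2.2–3.3% and about 5%, respectively.

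## 1 Introduction

The shape of the Higgs potential is among the main targets of a future hadron collider such as the FCC-hh. Mangano, Ortona and Selvaggi [1] combined multivariate analyses of Higgs-pair (HH) production at 100 TeV. For 30 ab⁻¹ they obtained a precision $\delta\kappa_\lambda=3.4$–$7.8\%$ on $\kappa_\lambda=\lambda_3/\lambda_3^{\rm SM}$. Taliercio et al. [2] later reached 2.4–3.9% with the $b\bar b\gamma\gamma$, $b\bar b\tau\tau$ and $b\bar bb\bar b$ channels. To our knowledge this is the best published combination that includes systematic uncertainties. Values near 2% have also been quoted for $b\bar b\gamma\gamma$ alone, either from statistical extrapolation [3] or for a hypothetical 3% resolution on $m_{bb}$ [4]. Updated single-channel studies are presented in Ref. [5].

This precision relies on a well-known signal normalisation. Ref. [1] assigns 0.5–1.5% to the theoretical cross section and concludes that the measurement is dominated by systematics. The present theoretical uncertainty is of order 10% or more, mostly because of the top-mass scheme [6–8]. The rate also depends strongly on the top Yukawa coupling [9].

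The pair mass $m_{HH}$ has long been known to carry information on $\kappa_\lambda$ [10]. It was fitted at 100 TeV in Refs. [3,11–13], and Ref. [2] uses two mass categories in $b\bar b\gamma\gamma$. Ref. [13] also notes that shape fits are more stable against systematic errors.

Our aim is to determine how much of this information survives in the bins of a multivariate fit, and how it depends on the nuisance parameters. We use two standard ideas: the sufficiency of a likelihood-ratio classifier [14], and the conditioning of Poisson counts on their sum [15]. The new results are an additive, normalisation-independent term in $1/\delta\kappa_\lambda^2$, a lower bound on this term, and the resulting projections. The study is analytic, and no events were simulated.

Sections 2 and 3 describe the coupling dependence of the signal and the published yields that we use. Section 4 lists our assumptions. The bound is derived in Section 5 and applied in Section 6, and we conclude in Section 7.

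## 2 The theoretical framework

As in Ref. [1], we vary only the trilinear coupling and evaluate the precision at the Standard Model (SM) point. The signal yield $s$ in any region is quadratic in $\kappa_\lambda$. Its *slope* is therefore exactly

$$
r\equiv-\frac{\partial\ln s}{\partial\kappa_\lambda}\bigg|_{\kappa_\lambda=1}=\frac{s(0)-s(2)}{2\,s(1)} . \tag{1}
$$

In a rate measurement, a normalisation error $\epsilon$ shifts $\kappa_\lambda$ by $\epsilon/r$, whatever the luminosity.

A top Yukawa modifier $\kappa_t$ acts in a similar way. At lowest electroweak order and to all orders in QCD, the top-induced gluon-fusion amplitude is $\kappa_t^2\mathcal A_\Box+\kappa_t\kappa_\lambda\mathcal A_\triangle$. Hence

$$
d\sigma(\kappa_\lambda,\kappa_t)=\kappa_t^4\,d\sigma(\kappa_\lambda/\kappa_t,1). \tag{2}
$$

At fixed branching fractions, a rate measurement has $\delta\kappa_\lambda=(1+4/r)\,\delta\kappa_t$. This is about 6% for $r=0.75$ and $\delta\kappa_t=1\%$. A measurement that does not use the normalisation determines $\kappa_\lambda/\kappa_t$, and the same $\delta\kappa_t$ then contributes only 1%.

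## 3 The modeling of signal and backgrounds

The triangle amplitude contains the factor $3m_H^2/(m_{HH}^2-m_H^2)$, so the slope is largest at low mass. We divide the events at a reconstructed $m_{HH}=400$ GeV into a low-mass region $L$ and a high-mass region $H$. Table 1 shows the detector-level $b\bar b\gamma\gamma$ yields of Ref. [13].

| Region | $s(0)$ | $s(1)$ | $s(2)$ | Background $b$ | $r$ | $s^2/(s+b)$ |
|---|---|---|---|---|---|---|
| $L$ | 1640 | 540 | 200 | 8610 | 1.33 | 32 |
| $H$ | 4660 | 3160 | 1930 | 2790 | 0.432 | 1678 |

**Table 1.** Yields at 100 TeV and 30 ab⁻¹ from Table I of Ref. [13], for $|m_{\gamma\gamma}-m_H|<1$ GeV. The first row is obtained by subtraction.

We use only two features of this table. The high-mass region holds most of the sensitivity to the rate, with 85% of the signal and 98% of $\sum s^2/(s+b)$. Its slope is below 0.44.

## 4 The analysis framework

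### 4.1 The baseline fit

Let $t$ label the bins of an existing fit, including the channel, the category and the classifier outputs. At the SM point, bin $t$ has signal $s_t$, backgrounds $b_{tj}$, total yield $n_t$ and signal slope $r_t$. We define

$$
p_t=\frac{s_t}{n_t},\qquad \nu_t=\frac{s_t^2}{n_t},\qquad I=\sum_t\nu_t,\qquad
\bar r=\frac1I\sum_t\nu_tr_t,\qquad X=\sum_t\nu_t(r_t-\bar r)^2 . \tag{3}
$$

The statistical errors on the signal strength $\mu$ and on the self-coupling are

$$
\delta\mu_{\rm stat}^{-2}=I,\qquad \delta\kappa_{\lambda,\rm stat}^{-2}=I\bar r^2+X . \tag{4}
$$

Thus $X$ is the shape information that the baseline already uses. We subtract it below to avoid double counting.

We now split every bin at 400 GeV. Let $\phi_t$ be the fraction of its SM signal in $L$, and let $r_{tL}$ and $r_{tH}$ be the slopes of the two parts. Then

$$
r_t=\phi_tr_{tL}+(1-\phi_t)r_{tH},\qquad \Delta_t\equiv r_{tL}-r_{tH}. \tag{5}
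$$

The weight and the mean slope of the high-mass region are

$$
f=\frac1I\sum_t\nu_t(1-\phi_t),\qquad r_H=\frac1{fI}\sum_t\nu_t(1-\phi_t)\,r_{tH}, \tag{6}
$$

and $r_L$ is defined likewise. We make two assumptions.

* **(A) Optimal classifier.** In each bin, every background has the same low-mass fraction $\phi_t$ as the SM signal. This holds for narrow bins if the classifier outputs determine the ratios $s(x)/b_j(x)$ and $m_{HH}$ is a function of the inputs $x$. On a level set of the outputs, each $b_j(x)$ is then a constant multiple of $s(x)$, so all processes have the same mass distribution there. The $b\bar b\gamma\gamma$ analysis of Ref. [1] approximates this situation, with one classifier per background class and $m_{HH}$ among the inputs.

* **(B) Signal spectrum.** The high-mass region satisfies $f\ge3/5$ and $r_H\le0.44$. Table 1 meets the first condition by a wide margin. A selection that favours harder events raises $f$ and lowers $r_H$. The table refers to $b\bar b\gamma\gamma$, so using (B) for a combination of channels is an extrapolation.

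### 4.2 Systematic uncertainties

All uncertainties of the baseline are retained. They multiply the signal and the backgrounds in bin $t$ by factors $\alpha_t$ and $\beta_{tj}$, whose sizes and correlations may be arbitrary. This covers the luminosity, cross sections, branching fractions, overall efficiencies and the shapes of the classifier distributions.

The split requires one new uncertainty, $\delta_R$, on the ratio of low-mass to high-mass signal at fixed $t$. It represents the mass dependence of higher-order corrections and efficiencies, and changes in the mixture of production modes. We treat it as one parameter common to all bins. By default we give it the size that Ref. [1] assigns to the total cross section: 0.5%, 1% and 1.5% in scenarios I, II and III.

The low-mass fractions of the backgrounds are assumed to be known from control samples or simulation. An error $\delta$ on the background ratio in bin $t$ would act like an error $\delta\,(1-p_t)/p_t$ on the signal ratio.

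## 5 Signal extraction methodology

### 5.1 The conditional likelihood

Let $N_{tL}$ and $N_{tH}$ be the observed counts, with sum $N_t$. Their Poisson likelihood factorises exactly:

$$
\mathcal L=\prod_t{\rm Pois}(N_t\,|\,n_t)\;\times\;\prod_t{\rm Bin}(N_{tL}\,|\,N_t,\pi_t). \tag{7}
$$

The first factor is the baseline likelihood. By (A), the binomial probability is

$$
\pi_t=\frac{\alpha_ts_{tL}(\kappa_\lambda)+\phi_t\sum_j\beta_{tj}b_{tj}}{\alpha_ts_t(\kappa_\lambda)+\sum_j\beta_{tj}b_{tj}}
=\phi_t+\frac{\alpha_t\,[\,s_{tL}(\kappa_\lambda)-\phi_ts_t(\kappa_\lambda)\,]}{\alpha_ts_t(\kappa_\lambda)+\sum_j\beta_{tj}b_{tj}} . \tag{8}
$$

The bracket vanishes at $\kappa_\lambda=1$. At that point $\pi_t=\phi_t$ for all values of $\alpha_t$ and $\beta_{tj}$. A normalisation error can rescale a true deviation in the second factor, but it cannot create one.

At the nominal point, Eqs. (5) and (8) give

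$$
\frac{\partial\pi_t}{\partial\kappa_\lambda}=-p_t\phi_t(r_{tL}-r_t)=-p_t\,\phi_t(1-\phi_t)\,\Delta_t . \tag{9}
$$

Each binomial term has Fisher information $n_t(\partial\pi_t/\partial\kappa_\lambda)^2/[\phi_t(1-\phi_t)]$, and bins with $\phi_t=0$ or 1 contribute nothing. The total is

$$
W=\sum_ta_t\Delta_t^2,\qquad a_t=\nu_t\,\phi_t(1-\phi_t). \tag{10}
$$

It is attained by the optimal observable [16]

$$
\hat\kappa_\lambda=1-\frac1W\sum_tp_t\Delta_t\,(N_{tL}-\phi_tN_t). \tag{11}
$$

By Eq. (9), this estimator is unbiased to first order in $\kappa_\lambda-1$ and has variance $1/W$. In the SM its mean at fixed $\{N_t\}$ equals one, so it is uncorrelated with the baseline result. Including $\delta_R$, we show in Appendix A that

$$
\frac1{\delta\kappa_\lambda^2}\;\ge\;\frac1{\delta\kappa_{\lambda,\rm base}^2}+W_{\rm eff},\qquad
W_{\rm eff}=\frac{W}{1+0.24\,I\,\delta_R^2}. \tag{12}
$$

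Here $\delta\kappa_{\lambda,\rm base}$ is the total baseline error. The details of its systematic model are not needed.

### 5.2 A lower bound on the additional information

The quantities $\phi_t$ and $\Delta_t$ are not published, but $W$ can be bounded without them. In each bin,

$$
\phi_t(r_{tL}-\bar r)^2+(1-\phi_t)(r_{tH}-\bar r)^2=\phi_t(1-\phi_t)\Delta_t^2+(r_t-\bar r)^2 .
$$

We multiply by $\nu_t$ and sum over $t$. The right-hand side becomes $W+X$. On the left, the mean square in each mass region is at least the square of the mean, so

$$
W+X\ge I\left[(1-f)(r_L-\bar r)^2+f(r_H-\bar r)^2\right].
$$

The definition of $\bar r$ gives $(1-f)(r_L-\bar r)=f(\bar r-r_H)$. Eliminating $r_L$, we find

$$
W+X\ge I\,\frac f{1-f}\,(\bar r-r_H)^2 . \tag{13}
$$

For $\bar r>0.44$, assumption (B) then implies

$$
\boxed{\;W\;\ge\;\tfrac32\,I\,(\bar r-0.44)^2-X\;} \tag{14}
$$

A baseline whose mean slope exceeds that of the high-mass region must contain low-mass events with a much larger slope. Equation (14) is the least information that a comparison of the two groups can add.

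## 6 Determination of the Higgs self-coupling

### 6.1 The $b\bar b\gamma\gamma$ channel

We begin with Ref. [1]. Its fit lets the yield depend on $\kappa_\lambda$ but keeps the shape of the signal classifier distribution fixed. In that approximation $X=0$ within a channel, and $\bar r=\delta\mu_{\rm stat}/\delta\kappa_{\lambda,\rm stat}$. We split only the $b\bar b\gamma\gamma$ channel. In scenario I, $I=1600$ and $\bar r=0.735$, which give $W\ge209$. Table 2 collects the results.

| | Scenario I | Scenario II | Scenario III |
|---|---|---|---|
| $\delta\mu_{\rm stat}$, $b\bar b\gamma\gamma$ [1] | 2.5 | 3.6 | 5.6 |
| $\delta\kappa_{\lambda,\rm stat}$, $b\bar b\gamma\gamma$ [1] | 3.4 | 4.8 | 7.4 |
| Bound on $W$ | 209 | 111 | 48 |
| Bound on $W_{\rm eff}$ | 207 | 109 | 47 |
| $\delta\kappa_\lambda$, $b\bar b\gamma\gamma$ | 3.8 → **3.3** | 5.9 → **5.0** | 10.0 → **8.2** |
| $\delta\kappa_\lambda$, all channels | 3.4 → **3.1** | 5.1 → **4.5** | 7.8 → **6.9** |
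| $\delta\kappa_\lambda$, all normalisations free | **6.9** | **9.6** | **14.6** |

**Table 2.** Precision in % at 68% CL for the baseline of Ref. [1]. Arrows lead from the published total error to the result of Eq. (12).

### 6.2 Combined precision

For its three-channel combination, Ref. [2] (Section 8.4 and Table 21) finds $\delta\kappa_{\lambda,\rm stat}=2.0\%$. With optimistic systematics it finds $(\delta\mu,\delta\kappa_\lambda)=(2.0\%,2.4\%)$, and with conservative ones $(3.6\%,3.9\%)$.

This fit uses some shape information, so $X$ must be estimated. For this purpose we approximate its systematics by a single signal normalisation error, whose size is the only difference between the two scenarios. In that model (Appendix A),

$$
\delta\kappa_{\lambda,\rm base}^{-2}=\bar r^2\,\delta\mu^{-2}+X . \tag{15}
$$

The two scenarios give $1736=2500\,\bar r^2+X$ and $657.5=771.6\,\bar r^2+X$. Together with Eq. (4), these yield

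$$
\bar r=0.790,\qquad X=176,\qquad I=3724 .
$$

Equation (14) then gives $W\ge684-176=508$. The limiting configuration has $r_L=1.32$, close to the value in Table 1. For $\delta_R=0.5\%$ and 1.5% we obtain $W_{\rm eff}\ge497$ and 423. The total errors are $(1736+497)^{-1/2}$ and $(657+423)^{-1/2}$, that is,

$$
\delta\kappa_\lambda=2.1\text{–}3.0\%\quad\text{at 68\% CL}. \tag{16}
$$

According to Eq. (15), the baseline would need about 1.5 and 3 times the luminosity to reach these two values. Table 3 shows the effect of relaxing the assumptions on the normalisation.

| Assumptions | Baseline | This work |
|---|---|---|
| Statistical error only | 2.0 | **1.8** |
| Systematics of Ref. [2] | 2.4–3.9 | **2.1–3.0** |
| Additional 10% error on the total cross section | 6.5–6.6* | **3.7–3.9** |
| Total cross section free | 7.5* | **3.9–4.1** |
| All signal and background normalisations free in every bin | no constraint | **4.5–4.9** |

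**Table 3.** Combined precision on $\kappa_\lambda$ in % at 100 TeV with 30 ab⁻¹. Starred entries are our extrapolations with Eq. (15). The last row is $W_{\rm eff}^{-1/2}$.

By Eq. (2), the last two rows also apply to $\kappa_\lambda/\kappa_t$. With the cross section free and $\delta\kappa_t=1\%$, we find $\delta\kappa_\lambda=4.0$–$4.2\%$.

### 6.3 Dependence on the inputs

**Rounding.** The bound is monotonic in each of the five numbers taken from Ref. [2]. Varying all of them by ±0.05 percentage points moves it between about 210 and 860. The two ends of Eq. (16) then lie in the ranges 1.9–2.3% and 2.7–3.4%. If we omit the statistical error and use only $I\ge(2.0\%)^{-2}$, we obtain $W\ge283$ and $\delta\kappa_\lambda=2.2$–$3.3\%$.

**Mean slope.** This is the most important input. Refs. [1,2] imply $\bar r\simeq0.73$–$0.79$, while the explicit yield tables of Refs. [3,12,13] give values near 0.5. We cannot resolve this difference from the published material. If the lower value is correct, both the baselines and our absolute figures are too optimistic. A single split at 400 GeV would also add little: Table 1 gives $(W+X)/(I\bar r^2)=0.07$, against 0.29 in Section 6.2.

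A finer binning recovers much of the relative gain even at the lower slope. With several mass bins, $W+X$ is again $I$ times the weighted variance of the slope. We evaluate it for the cut-based analysis of Ref. [12], summarised in Table 4. This calculation uses neither (A) nor (B).

| $m_{HH}$ [GeV] | 300–500 | 500–700 | 700–900 | 900–1100 |
|---|---|---|---|---|
| Signal, 3 ab⁻¹ | 200 | 170 | 52.5 | 11.1 |
| Background, 3 ab⁻¹ | 521 | 90.8 | 29.4 | 6.4 |
| $r$ | 0.82 | 0.42 | 0.14 | 0.03 |
| $\nu$, 30 ab⁻¹ | 555 | 1108 | 337 | 70 |

**Table 4.** Binned $b\bar b\gamma\gamma$ yields and fitted slopes from Ref. [12].

The sums are $\sum\nu=2070$, $\sum\nu r=970$ and $\sum\nu r^2=575$. The last reproduces the 4.2% precision quoted in Ref. [12]. It consists of a rate part of 454 and a shape part of 121, whose ratio is 0.27. If the last two slopes fall only as $1/m_{HH}^2$, to 0.24 and 0.15, the ratio is 0.19.

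Using 0.19 in Section 6.2 and neglecting $\delta_R$ gives $W\simeq270$. The precision is then 2.2–3.3%, or 4.8% with the cross section free. This is the cautious estimate quoted in the abstract, and it is not a bound.

**Shape uncertainty.** By Eq. (12), at least half of $W$ is retained for $\delta_R\le3.3\%$ in the combination of Ref. [2], and for $\delta_R\le5.1\%$ in scenario I of Ref. [1]. The present top-mass scheme uncertainty depends on $m_{HH}$ [6]. For $\delta_R=10\%$, only a tenth of $W$ is guaranteed in the combination. Theoretical progress is therefore still required, but a few percent on a ratio of cross sections is sufficient for the conditional measurement.

## 7 Conclusions and perspectives

At fixed output of an optimal classifier, the SM signal and the backgrounds have the same $m_{HH}$ distribution. A change of the self-coupling distorts this distribution, while normalisation errors do not. The resulting information adds to that of the existing fit, and Eq. (14) bounds it from below.

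Under the stated assumptions, the projection of Ref. [1] improves from 3.4–7.8% to 3.1–6.9%. That of Ref. [2] improves from 2.4–3.9% to **2.1–3.0%**, with no change to the detector or the event selection. A precision of about **4%** remains with no prediction for the total cross section and a 1% error on the top Yukawa coupling. Normalisation uncertainties thus do not limit the ultimate precision.

Equations (12) and (14) follow from (A), (B) and the systematic model of Section 4.2. The numerical results also depend on the published baselines and, for Ref. [2], on the approximation behind Eq. (15). Our total error does not fall below the 2% that Ref. [4] obtains with a much better di-jet resolution. The method applies to that analysis as well, but we lack the inputs to evaluate it. Splitting the existing simulated templates in $m_{HH}$ would test (A) and (B), settle the value of $\bar r$, and replace our bound by the actual value of $W$.

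## A Statistical procedure

We use the profile likelihood in the asymptotic approximation [17], expanded about the SM point. Let $k=\kappa_\lambda-1$ and $q=-2\Delta\ln\mathcal L$.

**Derivation of Eq. (12).** The shape parameter $\theta$ has a Gaussian constraint of width $\delta_R$ and acts as

$$
s_{tL}\to s_{tL}\,[1+(1-\phi_t)\theta],\qquad s_{tH}\to s_{tH}\,[1-\phi_t\theta].
$$

To first order it changes the ratio by a fraction $\theta$ and leaves $s_t$ fixed. Any accompanying change of $s_t$ is counted among the baseline nuisance parameters $\eta$, which we take to be independent of $\theta$. At the nominal point, Eq. (8) gives $\partial\pi_t/\partial\theta=p_t\phi_t(1-\phi_t)$ and $\partial\pi_t/\partial\eta=0$. With Eqs. (7) and (9),

$$
q=q_{\rm base}(k,\eta)+\sum_ta_t(\Delta_tk-\theta)^2+\frac{\theta^2}{\delta_R^2}.
$$

The minimisations over $\eta$ and $\theta$ separate. Writing $a=\sum_ta_t$, they give

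$$
\frac1{\delta\kappa_\lambda^2}=\frac1{\delta\kappa_{\lambda,\rm base}^2}+W-\frac{\left(\sum_ta_t\Delta_t\right)^2}{a+\delta_R^{-2}} .
$$

The Cauchy–Schwarz inequality gives $(\sum_ta_t\Delta_t)^2\le aW$. The last two terms are therefore at least $W/(1+a\delta_R^2)$. Since $\phi(1-\phi)$ is concave, $a\le If(1-f)$, which is at most $0.24\,I$ for $f\ge3/5$. This proves Eq. (12).

**Derivation of Eq. (15).** For a common signal normalisation $1+\zeta$ with uncertainty $\epsilon$,

$$
q_{\rm base}=\sum_t\nu_t(\zeta-r_tk)^2+\frac{\zeta^2}{\epsilon^2}
=I(\zeta-\bar rk)^2+Xk^2+\frac{\zeta^2}{\epsilon^2}.
$$

The minimum over $\zeta$ is $k^2\,[\,\bar r^2/(I^{-1}+\epsilon^2)+X\,]$. The same calculation for the signal strength gives $\delta\mu^2=I^{-1}+\epsilon^2$, and Eq. (15) follows. Setting $\epsilon=0$ gives Eq. (4).
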